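# A short proof for streaming planar convex hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farach-Colton, Li and Tsai proved that the convex hull of $n$ planar points with $h$ extreme points can be computed deterministically in $O(\delta^{-1})$ passes over a read-only tape, using $O(\min\{\delta^{-1}hn^\delta\log n,\,n\})$ space and $O(\delta^{-2}n\log n)$ time. We give a short, self-contained proof. Their tree of recursive subproblems is replaced by one loop with one pruning rule: a point of a block $B$ survives if it is an upper-hull vertex of $B\cup Q$, where $Q$ is a set of known extreme points. The proof also lowers the time bound to $O(\delta^{-1}n\log n)$.

## 1. Introduction

A set $P$ of $n\ge2$ points in the plane is stored in arbitrary order on a read-only tape. A *pass* reads the tape from beginning to end. The task is to output the $h$ extreme points of $P$ in clockwise order. We use the real RAM and count space in words. The algorithm knows $n$ (otherwise one extra pass counts it), but not $h$. We do not assume general position.

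### Previous results

Chan and Chen [3] gave a constant-pass algorithm based on linear programming. Farach-Colton, Li and Tsai [5, Theorem 1] reduced the number of passes and removed the linear programs. Theirs is the simplest proof of an $O(\delta^{-1})$-pass bound that we know of. The first two rows below are as stated in [5].

| | Passes | Space | Time |
|---|---|---|---|
| Chan and Chen [3] | $O(\delta^{-2})$ | $O(\delta^{-2}hn^\delta)$ | $O(\delta^{-2}n\log n)$ |
| Farach-Colton, Li and Tsai [5] | $O(\delta^{-1})$ | $O(\min\{\delta^{-1}hn^\delta\log n,\,n\})$ | $O(\delta^{-2}n\log n)$ |
| This paper | $O(\delta^{-1})$ | $O(\min\{\delta^{-1}hn^\delta\log n,\,n\})$ | $O(\delta^{-1}n\log n)$ |

### What is new

**Theorem.** *For every $\delta\in(0,1)$, a deterministic algorithm computes the convex hull of $P$ in at most $2\lceil3/\delta\rceil+1$ passes, using $O(\min\{\delta^{-1}hn^\delta\log n,\,n\})$ space and $O(\delta^{-1}n\log n)$ time. The implied constants are absolute.*

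This contains the main theorem of [5], their Theorem 1, at full strength. We do not treat their separate results on writable tapes and lower bounds. For fixed $\delta$ the gain in time is a constant factor, so the main contribution is the proof.

The proof in [5] first develops a recursive in-memory algorithm. Its analysis uses a pair-pruning lemma, a cascade-pruning lemma, a bound on the size of each subproblem, and a count of the nodes of the recursion tree. The tree is then simulated breadth first, with a Greenwald–Khanna quantile summary [7] and a routing buffer for each subproblem. A fallback algorithm provides the $O(n)$ space bound.

Here the problem is never split into subproblems. Two observations make this possible.

1. If all blocks are pruned against the same set $Q$ of extreme points, then only $|Q|+1$ intervals of directions are needed to account for all survivors. A single count therefore bounds the whole pruned stream (Lemma 1).
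2. The number of *blocks* measures progress. If $Q$ is small, pruning reduces this number. If $Q$ is large, then $h$ is large, and we can afford to reduce it by enlarging the blocks.

Besides Lemma 1 we need only an elementary merge-and-halve lemma, which we also prove. The only outside algorithm we use is the textbook in-memory hull algorithm [6].

### Ideas taken from earlier work

Probing the hull at quantiles of the edge slopes of small blocks is the idea of [5]. It extends the median-slope pruning of Kirkpatrick and Seidel [8] and of Chan, Snoeyink and Yap [1, 4]. Regenerating a pruned stream by replaying block filters appears in Chan and Chen's algorithm for planar linear programming [3], and again in [5]. Enlarging blocks when $h$ is unknown is in the spirit of Chan [2]. Lemma 2 is the sampling scheme of Munro and Paterson [9].

## 2. Upper hulls

It suffices to compute the upper hull. The lower hull is computed during the same passes, after reflecting $y\mapsto-y$. We output the upper hull from left to right and then the lower hull from right to left, without repeating common endpoints.

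Let $X$ be a finite nonempty set of points and let $t\in\mathbb R$. Let $w_X(t)$ be the point $(x,y)\in X$ that maximizes $tx+y$, with ties going to the larger $x$. We say that this point *wins $X$ at $t$*. The vertex set of the upper hull of $X$ is
$$U(X)=\{w_X(t):t\in\mathbb R\}.$$
We use two immediate facts.

**(A)** A point that wins $X$ at $t$ also wins, at $t$, every subset of $X$ that contains it.

**(B)** Let $v_1,\dots,v_u$ be the points of $U(X)$ from left to right, and let $\tau_i$ be minus the slope of $v_iv_{i+1}$. Then $\tau_1<\dots<\tau_{u-1}$, and $v_1,\dots,v_u$ win $X$ exactly on the successive intervals
$$(-\infty,\tau_1),\ [\tau_1,\tau_2),\ \dots,\ [\tau_{u-1},\infty).$$
If $u=1$, then $v_1$ wins everywhere.

We call the $\tau_i$ the *breakpoints* of $X$. Graham's scan [6] finds $U(X)$ and the sorted breakpoints in $O(|X|\log(2|X|))$ time and $O(|X|)$ space. Any $w_X(t)$ can then be found by binary search.

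## 3. Two lemmas

**Lemma 1 (pruning).** *Let a point set $S$ be partitioned into $b$ nonempty blocks. Let $T\subset\mathbb R$ be finite, and suppose that every open interval disjoint from $T$ contains at most $e$ breakpoints of blocks, counted with multiplicity. Put*
$$Q=\{w_S(t):t\in T\},\qquad S'=\bigcup_{\text{blocks }B}\bigl(B\cap U(B\cup Q)\bigr).$$
*Then $U(S')=U(S)$ and $|S'|\le(|Q|+1)(b+e)$.*

*Proof.* Suppose $p$ wins $S$ at $t$ and lies in the block $B$. By (A), $p$ wins $B\cup Q$ at $t$, so $p\in S'$. By (A) again, $p$ wins $S'$ at $t$. Thus $w_{S'}=w_S$, and $U(S')=U(S)$.

The elements $t_1<\dots<t_s$ of $T$ cut $\mathbb R$ into the *cells*
$$(-\infty,t_1),\ [t_1,t_2),\ \dots,\ [t_s,\infty).$$
If $T$ is empty, the only cell is $\mathbb R$. Mark the leftmost cell. For each $q\in Q$, also mark the cell that begins at the last $t_i$ at which $q$ wins $S$. This marks $|Q|+1$ cells.

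We claim that every $p\in S'$ wins its own block $B$ somewhere in a marked cell.

- If $p\in Q$, then $p$ wins $S$, and hence $B$, at the left end of the cell marked for $p$.
- If $p\notin Q$, choose $t$ at which $p$ wins $B\cup Q$, and hence $B$. Suppose the cell containing $t$ is unmarked, and let $t_i$ be its left end. Then $q=w_S(t_i)\in Q$ also wins $S$ at some later $t_j$. By (B), $q$ wins $S$ throughout $[t_i,t_j]$, which contains $t$. By (A), $q$ wins $B\cup Q$ at $t$. So $p=q\in Q$, a contradiction.

By (B), the number of points that win a given block somewhere in a cell is one more than the number of that block's breakpoints in the interior of the cell. Summing over the blocks gives at most $b+e$ points for each marked cell. ∎

**Lemma 2 (merge and halve, after [9]).** *Suppose $b\ge1$ sorted lists, each of at most $m$ numbers, arrive one after another. Let $d=\lceil\log_2b\rceil$. In $O(bm)$ time we can find a set $T$ of at most $m$ numbers such that every open interval disjoint from $T$ contains at most $db$ input entries, counted with multiplicity. At any moment we store only $O(d+1)$ lists of at most $m$ entries, and no input entry is in two of them.*

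*Proof.* At the end of the input, append empty lists until there are $2^d<2b$ lists. View them as the leaves of a complete binary tree. Each internal node merges the lists of its two children and keeps the 2nd, 4th, 6th, … entries. Every list then has at most $m$ entries. Let $T$ be the set of numbers at the root.

Merge two siblings as soon as both are available, and then discard them. At most one list waits at each height, and $b$ need not be known in advance. There are fewer than $2b$ merges, each taking $O(m)$ time.

Fix an open interval $I$ disjoint from $T$. The entries of a merged list that lie in $I$ are consecutive. So if a node keeps $c$ entries in $I$, its children together had at most $2c+1$. Let $c_i$ be the total number of entries in $I$ over the $2^i$ nodes at depth $i$. Then
$$c_0=0,\qquad c_{i+1}\le2c_i+2^i.$$
By induction $c_i\le i\,2^{i-1}$, so $c_d\le db$. ∎

## 4. The algorithm

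Put
$$r=\lceil4n^{\delta/3}\rceil,\qquad L=1+\lceil\log_2n\rceil.$$

The *filter* $F(m,Q)$ turns one stream of points into another. It reads its input in consecutive blocks of $m$ points, the last possibly shorter. For each block $B$ it outputs $B\cap U(B\cup Q)$ from left to right.

The algorithm maintains a block size $m$, initially $1$, and a chain of filters, initially empty. Let $S$ be the stream obtained by piping the tape through the chain. When the tape ends, the filters process their unfinished blocks in order from first to last. Each filter keeps the parameters it was created with, so a given chain produces the same sequence $S$ on every pass. We can therefore read $S$ in one pass without storing it.

> **Repeat the following round.** The *blocks* are the $b=\lceil|S|/m\rceil$ consecutive groups of $m$ points of $S$, the last possibly shorter.
>
> 1. **First pass.** If $S$ turns out to be a single block, compute $U(S)$ in memory, return it, and stop. Otherwise feed the breakpoint list of each block to Lemma 2, obtaining $T$.
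> 2. **Second pass.** Start with $Q=\emptyset$. For each block $B$ in turn, replace $Q$ by $\{w_{B\cup Q}(t):t\in T\}$.
> 3. If $rL(|Q|+1)\le m$, **prune** by appending $F(m,Q)$ to the chain. Otherwise **grow** by replacing $m$ with $rm$.

## 5. Proof of the theorem

**Correctness.** By (A) and induction on the blocks, the set $Q$ in step 2 always consists of the winners, at the values in $T$, of the part of $S$ read so far. So step 2 ends with $Q=\{w_S(t):t\in T\}$. By Lemma 2, the hypothesis of Lemma 1 holds with $e=(L-1)b$.

A pruning step therefore replaces $S$ by a stream $S'$ with $U(S')=U(S)$ and
$$|S'|\le(|Q|+1)Lb\le bm/r.\tag{1}$$
Hence $U(S)=U(P)$ throughout, and the returned hull is correct. Also $Q\subseteq U(P)$ in step 3, so $|Q|\le h$ there.

**Passes.** After a pruning step there are at most $\lceil b/r\rceil$ blocks, by (1). The same holds after a growing step. Initially $b=n$, so after $i$ rounds $b\le\lceil n/r^i\rceil$. Thus $b=1$ after at most $\lceil\log_rn\rceil\le\lceil3/\delta\rceil$ rounds of two passes each. One more pass finishes.

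**Each filter halves its input.** A round that does not stop has $m<|S|$, and so
$$bm<2|S|.\tag{2}$$
Since $r\ge4$, inequalities (1) and (2) give $|S'|<|S|/2$. The chain therefore has fewer than $L$ filters, and their input streams have total length at most $2n$.

**Space.** The block size grows only when $m<rL(|Q|+1)\le rL(h+1)$. So it never exceeds
$$M=r^2L(h+1).$$
A filter $F(m,Q)$ uses $O(m)$ words, because $|Q|\le|T|\le m$. Its block size is at most $M$ and is less than the length of its input. The whole chain therefore uses $O(\min\{ML,n\})$ words.

Step 1 obeys the same bound by Lemma 2, since the blocks have fewer than $n$ breakpoints in total. Step 2 uses $O(\min\{M,n\})$ words. Finally, $\ln n\le(3/\delta)\,n^{\delta/3}$ gives
$$ML=O\bigl(hn^{2\delta/3}\log^2n\bigr)=O\bigl(\delta^{-1}hn^\delta\log n\bigr).$$

**Time.** In a round that does not stop, steps 1 and 2 each perform, per block, one hull computation on at most $2m$ points and at most $m$ binary searches. Including the merges of Lemma 2, they take $O(bm\log n)$ time, which is $O(|S|\log n)$ by (2).

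In the same way, a filter takes $O(N\log n)$ time on its input of length $N$. These lengths sum to at most $2n$, so running the whole chain takes $O(n\log n)$ time. So does the final in-memory hull computation. Every pass thus costs $O(n\log n)$, and the total time is $O(\delta^{-1}n\log n)$. ∎
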